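# A short proof that operator fractional Brownian motions generically have minimal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry group of an operator fractional Brownian motion (OFBM) consists of the invertible matrices that preserve its law. It always contains $I$ and $-I$. Didier and Pipiras proved that it contains nothing else for an explicit open and dense set of spectral parameters, so that the self-similarity exponent is generically unique.

We give an elementary proof of this theorem, for the same parameter set and in every dimension. Minimality follows from two derivatives of the spectral density at a single frequency. Openness and density follow together, because the parameter set is exactly the set where one polynomial does not vanish. This also shows that the exceptional parameters have Lebesgue measure zero.

## 1 Introduction

An operator fractional Brownian motion (OFBM) is a centered, $\mathbb R^n$-valued Gaussian process $B_H=\{B_H(t)\}_{t\in\mathbb R}$ that is continuous in law, has stationary increments, and is operator self-similar (o.s.s.). The last property means that, for some real matrix $H$, called an exponent,

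$$\{B_H(ct)\}_{t\in\mathbb R}\overset{\mathcal L}{=}\{c^HB_H(t)\}_{t\in\mathbb R},\qquad c>0. \tag{1.1}$$

Here $c^H=\exp(H\log c)$, and the two sides agree in their finite-dimensional distributions. The covariance matrix of $B_H(t)$ is required to be nonsingular for $t\ne0$. The theory of o.s.s. processes goes back to Laha and Rohatgi (1981) and Hudson and Mason (1982). For exponents and symmetries of random fields, see Didier, Meerschaert and Pipiras (2017, 2018).

Suppose that the eigenvalues of $H$ have real parts in $(0,1)$, and put $D=H-\frac12I$. By Theorem 3.1 of Didier and Pipiras (2011), there is a complex matrix $A$ such that

$$EB_H(t)B_H(s)^*=\int_{\mathbb R}\frac{(e^{itx}-1)(e^{-isx}-1)}{x^2}\,f(x)\,dx, \tag{1.2}$$

with the spectral density

$$f(x)=x^{-D}AA^*x^{-D^*},\qquad f(-x)=\overline{f(x)},\qquad x>0. \tag{1.3}$$

We call $D$ and $A$ the spectral parameters. Our subject is the symmetry group

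$$G_H=\big\{C\in GL(n,\mathbb R):\{CB_H(t)\}_{t\in\mathbb R}\overset{\mathcal L}{=}\{B_H(t)\}_{t\in\mathbb R}\big\},$$

which controls how many exponents the process has (Hudson and Mason (1982)). The OFBM is of *minimal type* if $G_H=\{I,-I\}$.

Didier and Pipiras (2012, Theorem 4.2) proved that the minimal type is topologically generic. They normalize $D$ to a matrix $M$, and the real part of $f(x)$ to $\Pi_x=x^{-M}x^{-M^*}$. They then exhibit an open dense set $\mathcal M$ of matrices $M$ for which the type is minimal. For minimality, they expand the logarithm of $\Pi_x$ by the Baker–Campbell–Hausdorff formula. Two subsequence arguments then produce frequencies $x_0,x_1$ such that $\Pi_{x_0}$ and $\Pi_{x_1}$ share no nontrivial invariant subspace. For the topology of $\mathcal M$, they study the graph of a set-valued map, using a lemma on the convergence of eigenvectors. We know of no other proof in the literature.

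We replace each half of this argument by a few lines of linear algebra. Let $S$ and $L$ be the symmetric and skew-symmetric parts of $M$.

- A matrix that commutes with every $\Pi_x$ commutes with the derivatives of $\Pi_x$. The first two derivatives yield $S$ and the commutator $[S,L]$, and these suffice for minimality (Proposition 4.1).
- The matrix $M$ lies in $\mathcal M$ exactly when $[S,L],[S^2,L],\dots,[S^{n-1},L]$ are linearly independent. Hence the complement of $\mathcal M$ is the zero set of a Gram determinant (Lemma 4.1).

No matrix logarithms, subsequences or perturbations of eigenvectors are needed.

Several ingredients are due to Didier and Pipiras (2012): the normalization, the set $\mathcal M$, the idea of working near $x=1$, and the computation of $[S,L]$ in an eigenbasis of $S$. The Taylor coefficients of $\Pi_x$ also appear in their Theorem 3.2, although their proof of minimality does not go through that theorem. Whatever we need from their paper is proved again here.

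The matrix arguments have precedents as well. Shemesh (1984) used commutators of powers to detect common eigenvectors. For common invariant subspaces of matrices with distinct eigenvalues, see George and Ikramov (1999), Kosyak (2008), and Jamiołkowski and Pastuszak (2013). Lemma 4.1 is an elementary criterion in the same spirit. The density of irreducible operators is classical (Halmos (1968)).

Section 2 fixes the notation and lists the standard facts we use. Section 3 turns symmetries into commutation relations. Section 4 contains the two steps above and the main result, Theorem 4.1. The appendix, which the proof does not use, explains a correction to the general formula for $G_H$ in Didier and Pipiras (2012). References to that paper are to its arXiv version.

## 2 Preliminaries

### 2.1 Notation

Let $n\ge2$. We write $M(n,\mathbb R)$ for the real $n\times n$ matrices, $O(n)$ for the orthogonal group, and $e_1,\dots,e_n$ for the standard basis. The conjugate transpose of $X$ is $X^*$, and $[X,Y]=XY-YX$. The symbols $\Re$ and $\Im$ act entrywise. The admissible values of $D$ form the set

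$$\mathcal D=\{D\in M(n,\mathbb R):|\Re(d)|<\tfrac12\text{ for every eigenvalue }d\text{ of }D\}.$$

It is invariant under similarity, and it is open because eigenvalues depend continuously on the matrix.

As in Didier and Pipiras (2012), we assume that $\Re(AA^*)$ is positive definite. Let $W$ be its positive definite square root, and set

$$M=W^{-1}DW. \tag{2.1}$$

For any $M\in M(n,\mathbb R)$, we write

$$M=S+L,\qquad S=\tfrac12(M+M^*),\qquad L=\tfrac12(M-M^*).$$

### 2.2 Some standard facts

**(F1)** If $D\in\mathcal D$ and $\Re(AA^*)$ is positive definite, then (1.2)–(1.3) is the covariance of an OFBM with exponent $D+\frac12I$ (Didier and Pipiras (2011), Sections 3 and 4). We use this only to know that the processes in question exist.

**(F2)** If $X=\operatorname{diag}(\xi_1,\dots,\xi_n)$ and $Y=(y_{ij})$, then

$$[X,Y]_{ij}=(\xi_i-\xi_j)\,y_{ij}.$$

In particular, if the $\xi_i$ are distinct, only diagonal matrices commute with $X$.

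**(F3)** The zero set of a nonzero real polynomial on $\mathbb R^N$ has Lebesgue measure zero, by Fubini's theorem and induction on $N$. Since it is closed, it is also nowhere dense.

## 3 Symmetry groups and the spectral density

Let $C\in GL(n,\mathbb R)$. The covariance of $CB_H$ is given by (1.2) with $CfC^*$ in place of $f$. Therefore

$$C\in G_H\iff Cf(x)C^*=f(x)\quad\text{for all }x>0. \tag{3.1}$$

Indeed, the right side gives equal covariances, and so equal Gaussian laws. Conversely, the autocovariance of $B_H(t+1)-B_H(t)$ is the Fourier transform of the integrable function $|e^{ix}-1|^2x^{-2}f(x)$. The law thus determines $f$ almost everywhere, and by continuity on all of $(0,\infty)$.

Now write $C=WOW^{-1}$ with $O$ real. Put $\Pi_I=W^{-1}\Im(AA^*)W^{-1}$ and

$$F_x=W^{-1}f(x)W^{-1}=x^{-M}(I+i\Pi_I)x^{-M^*},\qquad \Pi_x=\Re(F_x)=x^{-M}x^{-M^*}.$$

The condition in (3.1) becomes $OF_xO^*=F_x$ for all $x>0$. Its real part at $x=1$ reads $OO^*=I$. For orthogonal $O$, the condition says that $O$ commutes with $F_x$, or equivalently with both $\Re(F_x)$ and $\Im(F_x)$. We have proved the following.

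**Proposition 3.1.** *The symmetry group of an OFBM with $D\in\mathcal D$ and $\Re(AA^*)=W^2$ positive definite is*

$$G_H=W\big\{O\in O(n):[O,\Pi_x]=[O,x^{-M}\Pi_Ix^{-M^*}]=0\text{ for all }x>0\big\}W^{-1}. \tag{3.2}$$

This reduction follows Section 3 of Didier and Pipiras (2012), apart from the point discussed in the appendix. Only the relations $[O,\Pi_x]=0$ are used below.

## 4 On minimal symmetry groups

We begin with the parameter set of Didier and Pipiras (2012, Proposition 4.2).

**Definition 4.1.** The set $\mathcal M$ consists of the matrices $M=S+L\in M(n,\mathbb R)$ such that

- **(a)** $S$ has $n$ distinct eigenvalues;
- **(b)** no subspace $V\ne\{0\},\mathbb R^n$ spanned by eigenvectors of $S$ is invariant under $L$.

### 4.1 Minimality from two derivatives

**Proposition 4.1.** *Let $M\in\mathcal M$. If $O\in O(n)$ commutes with $x^{-M}x^{-M^*}$ for all $x>0$, then $O=\pm I$.*

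*Proof.* The matrix $O$ commutes with $P(u)=e^{uM}e^{uM^*}$ for all real $u$, and hence with the derivatives of $P$. Since $P'(u)=2e^{uM}Se^{uM^*}$, we have

$$P'(0)=2S,\qquad P''(0)=2(MS+SM^*)=4S^2-2[S,L].$$

So $O$ commutes with $S$ and with $[S,L]$.

Choose an orthonormal basis in which $S=\operatorname{diag}(s_1,\dots,s_n)$, and write $L=(l_{ij})$ in this basis. By (a) and (F2), $O=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$, and orthogonality gives $\varepsilon_i=\pm1$. By (F2) again,

$$0=[O,[S,L]]_{ij}=(\varepsilon_i-\varepsilon_j)(s_i-s_j)\,l_{ij}.$$

For $i\ne j$ we may cancel $s_i-s_j$, which gives $[O,L]=0$. Thus $\ker(O-I)$ is invariant under $L$. It is spanned by eigenvectors of $S$, so by (b) it is $\mathbb R^n$ or $\{0\}$. Accordingly, $O=I$ or $O=-I$. $\Box$

### 4.2 Genericity from one polynomial

Let $q(M)$ be the Gram determinant of the matrices $[S,L],[S^2,L],\dots,[S^{n-1},L]$ for the trace inner product:

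$$q(M)=\det\Big(\operatorname{tr}\big([S^j,L]\,[S^k,L]^*\big)\Big)_{j,k=1}^{n-1}. \tag{4.1}$$

This is a polynomial in the entries of $M$. It tests (a) and (b) at the same time.

**Lemma 4.1.** *We have $\mathcal M=\{M\in M(n,\mathbb R):q(M)\ne0\}$, and $q$ is not the zero polynomial.*

*Proof.* A Gram determinant vanishes exactly when its vectors are linearly dependent. So $q(M)=0$ if and only if

$$[p(S),L]=0\quad\text{for some nonconstant real polynomial }p\text{ of degree less than }n. \tag{4.2}$$

If (a) fails, the minimal polynomial of the symmetric matrix $S$ satisfies (4.2).

Suppose that (a) holds, and work in an orthonormal eigenbasis of $S$. By Lagrange interpolation, the matrices $p(S)$ with $p$ nonconstant of degree less than $n$ are exactly the nonscalar diagonal matrices. If one of them commutes with $L$, any of its eigenspaces violates (b). Conversely, let $V$ violate (b). Since $L^*=-L$, the subspace $V^\perp$ is also invariant under $L$. The orthogonal projection onto $V$ is then a nonscalar diagonal matrix that commutes with $L$. Hence, under (a), condition (4.2) is equivalent to the failure of (b). This proves the first claim.

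For the second, take $S=\operatorname{diag}(1,\dots,n)$ and $l_{ij}=i-j$. A coordinate subspace that contains $e_j$ and $Le_j=\sum_i(i-j)e_i$ contains every $e_i$. So $S+L\in\mathcal M$, and $q(S+L)\ne0$. $\Box$

We can now prove the main result. It contains Theorem 4.2 of Didier and Pipiras (2012) in full, and adds the statement about Lebesgue measure.

**Theorem 4.1.**

*(i) Let $D,W\in M(n,\mathbb R)$, with $W$ positive definite and $W^{-1}DW\in\mathcal M\cap\mathcal D$. For every $A$ with $\Re(AA^*)=W^2$, the OFBM with spectral parameters $D$ and $A$ has $G_H=\{I,-I\}$. Its only exponent is $H=D+\frac12I$.*

*(ii) The set $\mathcal M\cap\mathcal D$ is open in $M(n,\mathbb R)$, and hence is a $C^\infty$ manifold of dimension $n^2$. It is dense in $\mathcal D$. The set $\mathcal D\setminus\mathcal M$ is nowhere dense, hence meager, and has Lebesgue measure zero.*

*(iii) For every $M\in\mathcal M\cap\mathcal D$, the choice $D=M$, $W=I$ yields an OFBM of minimal type.*

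*Proof.* (i) Since $D$ is similar to $W^{-1}DW$, it lies in $\mathcal D$, and the OFBM exists by (F1). Propositions 3.1 and 4.1 give $G_H=W\{I,-I\}W^{-1}=\{I,-I\}$.

If $H'$ is also an exponent, then (1.1) gives $c^{-H}c^{H'}\in G_H=\{I,-I\}$ for all $c>0$. This function of $c$ is continuous, so it is constant. Its derivative at $c=1$ is $H'-H$, whence $H'=H$.

(ii) By Lemma 4.1 and (F3), the complement of $\mathcal M$ is closed, nowhere dense and of measure zero. All the assertions follow, because $\mathcal D$ is open.

(iii) Apply (i) with $D=M$ and $W=I$, taking for instance $A=I$. $\Box$

**Example 4.1.** The polynomial $q$ decides membership in $\mathcal M$ without any computation of eigenvectors. For $n=2$ and $M=(m_{ij})$, (F2) gives

$$q(M)=2\,l_{12}^2(s_1-s_2)^2=\tfrac12(m_{12}-m_{21})^2\big((m_{11}-m_{22})^2+(m_{12}+m_{21})^2\big).$$

Thus a bivariate OFBM is of minimal type whenever $M$ is not symmetric and $M+M^*$ is not scalar.

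**Remark 4.1.** Genericity also holds in the original parameters. Consider the open set of pairs $(D,A)$ with $D\in\mathcal D$ and $\Re(AA^*)$ positive definite. The function $q(W^{-1}DW)$ is continuous on this set, and for each fixed $A$ it is a nonzero polynomial in $D$. By (F3) and Fubini's theorem, its zero set is relatively closed and has measure zero. So the type is minimal on an open dense set of pairs of full measure.

**Remark 4.2.** Proposition 4.1 applies beyond the Gaussian setting. Let $X$ be any o.s.s. process with exponent $H$ such that $\Sigma=EX(1)X(1)^*$ is finite and positive definite. Every symmetry of $X$ preserves $EX(t)X(t)^*=t^H\Sigma t^{H^*}$ for $t>0$. Repeat the normalization of Section 3 with $H$, $\Sigma^{1/2}$ and $1/t$ in place of $D$, $W$ and $x$. It follows that the symmetry group of $X$ is contained in $\{I,-I\}$ whenever $q(\Sigma^{-1/2}H\Sigma^{1/2})\ne0$.

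## Appendix A. On the imaginary part of the spectral density

Theorem 3.1 of Didier and Pipiras (2012) states (3.2) with the second commutation relation imposed only at $x=1$, that is, with $[O,\Pi_I]=0$. The two formulas agree in the time reversible case $\Pi_I=0$. They also agree when $n=2$, since then $x^{-M}\Pi_Ix^{-M^*}=\det(x^{-M})\,\Pi_I$. In general, the shorter formula gives a group that contains $G_H$. This inclusion is all that their genericity theorem needs, but it can be strict.

**Example A.1.** Let $n=3$ and

$$D=e_1e_2^*-e_2e_1^*,\qquad K=\tfrac12(e_2e_3^*-e_3e_2^*),\qquad A=(I+iK)^{1/2}.$$

The eigenvalues of $D$ are $0,\pm i$, so $D\in\mathcal D$. The Hermitian matrix $I+iK$ has eigenvalues $\frac12,1,\frac32$, so $A$ is well defined. Here $W=I$, $M=D$ and $\Pi_I=K$. Since $D$ is skew-symmetric, $\Pi_x=I$ for all $x>0$.

The matrix $O=\operatorname{diag}(-1,1,1)$ commutes with $\Pi_I$ and with every $\Pi_x$. However, at $x=e^{-\pi/2}$ the rotation $x^{-M}$ sends $e_2$ to $e_1$ and fixes $e_3$. Therefore

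$$x^{-M}\Pi_Ix^{-M^*}=\tfrac12(e_1e_3^*-e_3e_1^*),$$

which does not commute with $O$. By Proposition 3.1, $O\notin G_H$.
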